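\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalheight=21.6 true cm, totalwidth=15.8 true cm]{geometry}

\title{Bernoulli covers of nonabelian group shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\s}{\sigma}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\maketitle

\begin{abstract}
We prove that every $\Zd$ group shift of completely positive entropy, abelian or not, is a topological factor of a full shift of the same entropy. Entropy therefore classifies these systems up to weak topological equivalence. The corresponding algebraic statement, proved by Boyle and Schraudner for abelian group shifts, is shown to fail for nonabelian ones. For $d\geq 5$ we also construct a group shift of completely positive entropy that is not topologically conjugate to any abelian group shift.
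\end{abstract}

\section*{Introduction}

Like any shift of finite type, a group shift consists of the configurations on a lattice $\Zd$ that obey a local rule. Its special feature is that the alphabet is a finite group and that the admissible configurations form a group under coordinatewise multiplication. For example, the maps $x\colon\Z^2\to S_3$ such that $x(i,j)\,x(i+1,j)\,x(i,j+1)$ is an even permutation for all $i,j$ form a group shift. The simplest group shifts are the \emph{Bernoulli group shifts} $G^\Zd$, with $G$ a finite group.

There are two ways to compare group shifts. A \emph{topological factor map} is a continuous surjection that commutes with the shifts, and an \emph{algebraic factor map} is one that is also a homomorphism. Two group shifts are \emph{weakly equivalent}, topologically or algebraically, if each is a factor of the other in the respective sense. A group shift has \emph{completely positive entropy} if all its nontrivial algebraic factors have positive entropy. The entropy $h(X)$ of a group shift $X$ is always the logarithm of an integer.

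For $d=1$, B.~Kitchens \cite{Kit} proved that a group shift of completely positive entropy is topologically conjugate to a full shift. M.~Boyle and M.~Schraudner \cite{BS} showed that this fails in higher dimensions, and they found two substitutes. First, every group shift factors topologically onto a full shift of equal entropy. Second, an \emph{abelian} group shift factors algebraically onto a Bernoulli group shift of equal entropy, and is weakly algebraically equivalent to it if it has completely positive entropy. Their work leaves open whether a nonabelian group shift of completely positive entropy is weakly equivalent to a Bernoulli shift, in either sense. (See also \cite[Section 17]{Boy}.) We settle both forms of this problem. The topological form has a positive answer.

\begin{theoremA}
For a $\Zd$ group shift $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has completely positive entropy,
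\item[(ii)] the finitely supported points are dense in $X$,
\item[(iii)] $X$ is a topological factor of a full shift,
\item[(iv)] there is a topological factor map from the full shift on $e^{h(X)}$ symbols onto $X$ that carries the uniform Bernoulli measure to the Haar measure.
\end{enumerate}
\end{theoremA}

Together with the first result of \cite{BS}, this shows that two group shifts of completely positive entropy are weakly topologically equivalent exactly when their entropies agree. The algebraic form has a negative answer, although some Bernoulli factor always exists.

\begin{theoremB}
Let $d\geq 1$.
\begin{enumerate}
\item[(i)] Every nontrivial $\Zd$ group shift of completely positive entropy factors algebraically onto $S^\Zd$ for some finite simple group $S$.
\item[(ii)] There is a $\Zd$ group shift of completely positive entropy that is not an algebraic factor of any Bernoulli group shift and does not factor algebraically onto any Bernoulli group shift of equal entropy.
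\end{enumerate}
\end{theoremB}

One might try to derive Theorem A from the abelian case by recoding $X$ as an abelian group shift. For $d=1$, Kitchens' theorem provides such a recoding. In general there is none.

\begin{theoremC}
For every $d\geq5$ there is a $\Zd$ group shift $X$ of completely positive entropy such that neither $X$ nor the product of $X$ with any full shift is topologically conjugate to an abelian group shift.
\end{theoremC}

The obstruction comes from homotopy theory: a simplicial group can have a nonzero Postnikov invariant, whereas an abelian one cannot. We do not know whether Theorem C holds for $d=2,3,4$.

\medskip

The general theory of $\Zd$-actions by automorphisms of compact groups goes back to \cite{KS} and is presented in \cite{Sch}. Its finer results mostly concern abelian groups, where Pontryagin duality turns dynamical questions into commutative algebra. In that setting, completely positive entropy implies that the Haar measure is Bernoulli \cite{RS} and, for expansive actions, is equivalent to the density of the homoclinic points \cite{LS}. The relation between homoclinic points and the Pinsker factor of a group shift is treated in \cite[Section 2]{BS}. Accordingly, we make no claim of novelty for the equivalence of (i) and (ii) in Theorem A. The point of the theorem is (iv). In place of duality, its proof uses the finite normal subgroups formed by the points with a prescribed finite support.

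Homotopical invariants of multidimensional shifts have been studied by W.~Geller and J.~Propp \cite{GP}, K.~Schmidt \cite{Sch2} and M.~Pivato \cite{Piv}. The proof of Theorem C belongs to this circle of ideas.

\medskip

The article is organized as follows. Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:growth} we express the entropy as the logarithm of the order of a finite group, and deduce that points of bounded support generate a dense subgroup of the homoclinic group. Theorem A is proved in Section \ref{sec:covers} and Theorem B in Section \ref{sec:algebraic}. In Section \ref{sec:simplicial} we attach group shifts to finite simplicial groups and prove Theorem C.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions and the known results on group shifts that we need. We write $|\cdot|$ for the maximum norm on $\R^d$ and $C_r=\{v\in\Zd : |v|\leq r\}$. The lexicographic order on $\Zd$ is denoted by $\prec$. Groups of prime order count as simple groups.

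\subsection{Subshifts}

For a finite set $A$, the \emph{full shift} is the compact space $A^\Zd$ with the action $(\s^vx)(u)=x(u-v)$ of $\Zd$. A \emph{subshift} is a closed invariant subset $X$. For $F\subseteq\Zd$, the set of restrictions to $F$ of points of $X$ is denoted by $X|_F$. The \emph{entropy} of $X$ is
$$h(X)=\lim_{n\to\infty}\frac{\log\#(X|_{C_n})}{\#C_n}.$$
A \emph{block map} is a continuous equivariant map $f$ between subshifts. It has a finite \emph{range} $r$, meaning that $f(x)(v)$ depends only on the restriction of $x$ to $v+C_r$. A \emph{topological conjugacy} is a bijective block map.

\subsection{Group shifts}

A \emph{group shift} is a subshift $X\subseteq A^\Zd$ that is a subgroup, where $A$ is a finite group. A \emph{subgroup shift} of $X$ is a closed invariant subgroup. The \emph{support} of $x\in X$ is $\{v: x(v)\neq1\}$. A block map that sends $1$ to $1$ sends finitely supported points to finitely supported points.

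\begin{theo}[\cite{KS}]\label{theo:sft}
For every group shift $X\subseteq A^\Zd$ there is an $m$ such that $x\in A^\Zd$ belongs to $X$ whenever $x|_{v+C_m}\in X|_{v+C_m}$ for all $v\in\Zd$.
\end{theo}

Let $K$ be a normal subgroup shift of $X$, and choose $m$ for $K$ as in Theorem \ref{theo:sft}. Recording at each $v$ the class of the pattern on $v+C_m$ defines a homomorphism $X\to (X|_{C_m}/K|_{C_m})^\Zd$ with kernel $K$. So $X/K$ is again a group shift. The following addition formula will be used throughout.

\begin{theo}[{\cite[Appendix B]{LSW}, \cite[Theorem 14.1]{Sch}}]\label{theo:addition}
For a normal subgroup shift $K$ of a group shift $X$ we have $h(X)=h(K)+h(X/K)$.
\end{theo}

\section{The growth group and finitely supported points}\label{sec:growth}

In this section we show that the closure of the finitely supported points is topologically generated by the translates of a single finite normal subgroup. We start with the standard observation that the kernels of the restriction maps of a group shift stabilize (cf.\ \cite{Kit}, \cite{BS}). The name for the stable kernel is borrowed from \cite{Wib}, where the same construction is carried out for difference algebraic groups.

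\begin{defi}
The \emph{growth group} of a group shift $X\subseteq A^\Zd$ is the subgroup
$$\Gamma(X)=\{x(0) : x\in X,\ x(u)=1\text{ for all }u\prec0\}$$
of $A$.
\end{defi}

\begin{lemma}\label{lemma:growth}
Let $X$ be a group shift. Then $h(X)=\log\#\Gamma(X)$. In particular, if $X$ contains a finitely supported point other than $1$, then $h(X)>0$.
\end{lemma}
\begin{proof}
Let $P=\{u: u\prec 0\}$. For finite $F\subseteq P$ put $\Gamma_F=\{x(0): x\in X,\ x|_F=1\}$. These subgroups of $A$ decrease as $F$ increases, so there is a smallest one, say $\Gamma_{F_0}$. By compactness, $\Gamma_{F_0}=\Gamma(X)$. Adding the points of $C_n$ one at a time in lexicographic order gives
$$\#(X|_{C_n})=\prod_{v\in C_n}\#\Gamma_{(C_n-v)\cap P}.$$
Every factor is at most $\#A$, and the factor at $v$ equals $\#\Gamma(X)$ if $v+F_0\subseteq C_n$. This proves the formula. For the last claim, translate the point so that the least element of its support is $0$.
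\end{proof}

For $r\geq0$ let $N_r(X)$ be the set of points of $X$ with support in $C_r$. Conjugation preserves supports, so $N_r(X)$ is a finite normal subgroup of $X$. Let $X^{(r)}$ be the closed subgroup generated by its translates, and let $X^\circ$ be the closure of the group of all finitely supported points. Both are normal subgroup shifts of $X$. More generally, if $K$ is a normal subgroup shift of $X$, then so is $K^\circ$.

For $t\in N_r(X)^\Zd$ we can form the product $\prod_v\s^v t(v)$, with the factors in lexicographic order. It is well defined because at each coordinate only finitely many factors differ from $1$.

\begin{lemma}\label{lemma:product}
The map $N_r(X)^\Zd\to X$, $t\mapsto\prod_v\s^vt(v)$, is a block map with image $X^{(r)}$.
\end{lemma}
\begin{proof}
The map has range $r$, and it is equivariant because $\prec$ is translation invariant. The product of finitely many normal subgroups, in any order, is the subgroup they generate. So the image is a compact dense subset of $X^{(r)}$.
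\end{proof}

\begin{prop}\label{prop:homoclinic}
Let $X$ be a group shift.
\begin{enumerate}
\item[(i)] We have $X^\circ=X^{(r)}$ for all large $r$, and $h(X^\circ)=h(X)$.
\item[(ii)] $X$ has completely positive entropy if and only if $X=X^\circ$. In particular, $X^\circ$ has completely positive entropy.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X\subseteq A^\Zd$ and let $m$ be as in Theorem \ref{theo:sft}. A translate of $C_m$ that meets $C_r$ lies in $C_{r+2m}$. So a pattern in $X|_{C_{r+2m}}$ that is trivial outside $C_r$ extends by $1$ to a point of $N_r(X)$. Hence
$$\#N_r(X)\ \geq\ \#(X|_{C_{r+2m}})\cdot(\#A)^{-\#(C_{r+2m}\smallsetminus C_r)}.$$
On the other hand, let $v\in C_r$. A point of $N_r(X)$ that is trivial at the predecessors of $v$ in $C_r$ is trivial at all predecessors of $v$, so its value at $v$ lies in $\Gamma(X^{(r)})$. Therefore
$$\#N_r(X)\leq\big(\#\Gamma(X^{(r)})\big)^{\#C_r}.$$
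By Lemma \ref{lemma:growth}, the two inequalities give $h(X^{(r)})\to h(X)$. These numbers are logarithms of integers, so $h(X^{(r)})=h(X)$ for all large $r$.

By Lemma \ref{lemma:growth} again, an algebraic factor map onto a group shift of entropy zero kills every finitely supported point, and so it kills $X^\circ$. This applies to $X\to X/X^{(r)}$ for large $r$, which proves (i). It also shows that $X/X^\circ$ is the largest algebraic factor of entropy zero. Since $(X^\circ)^\circ=X^\circ$, we obtain (ii).
\end{proof}

\begin{ex}\label{ex:sign}
Let $L\subseteq\{\pm1\}^\Zd$ be a nontrivial group shift of entropy zero, and let $X=\{x\in S_3^\Zd : \sgn\circ x\in L\}$. The example at the start of the introduction is of this form. Here $X^\circ=A_3^\Zd$ and $h(X)=\log3$.
\end{ex}

\section{Bernoulli covers of equal entropy}\label{sec:covers}

In this section we prove Theorem A by induction on the entropy. The inductive step rests on the fact that a nontrivial algebraic factor of least entropy is covered algebraically by a Bernoulli group shift, and that this cover lifts to $X$ as a block map.

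\begin{prop}\label{prop:step}
Let $X\neq1$ be a group shift of completely positive entropy. Then there are a normal subgroup shift $K$ of $X$, a finite simple group $S$ and a block map $f\colon S^\Zd\to X$ such that
\begin{enumerate}
\item[(i)] $K$ has completely positive entropy,
\item[(ii)] the composition $\mu\colon S^\Zd\to X\to X/K$ is a surjective homomorphism, and it is an isomorphism if $S$ is nonabelian,
\item[(iii)] $h(X/K)=\log\#S$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lemma:growth} we can choose a proper normal subgroup shift $K$ for which $h(X/K)$ is minimal. By Proposition \ref{prop:homoclinic} and Theorem \ref{theo:addition}, replacing $K$ with $K^\circ$ does not change $h(X/K)$. So we may assume (i). Put $Q=X/K$. For a proper normal subgroup shift $D$ of $Q$, minimality gives $h(Q/D)\geq h(Q)$. Thus
\begin{equation}\label{eq:minimal}
\text{every proper normal subgroup shift of $Q$ has entropy zero.}
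\end{equation}

Since $X=X^\circ$, some $N_r(X)$ has nontrivial image in $Q$. This image is a finite normal subgroup of $Q$ whose elements are finitely supported. Let $S$ be a minimal normal subgroup of the abstract group $Q$ that is contained in it.

The union of the supports of the elements of $S$ is finite and nonempty. So the translates $\s^vS$ are pairwise distinct. Distinct minimal normal subgroups intersect trivially and therefore commute. Consequently,
$$\mu\colon S^\Zd\to Q,\qquad t\mapsto\prod_v\s^vt(v)$$
is a homomorphism, as well as a block map. Its image is the closed subgroup generated by the $\s^vS$. This is a normal subgroup shift, and it has positive entropy by Lemma \ref{lemma:growth}. By (\ref{eq:minimal}), $\mu$ is surjective.

It follows that every element of $Q$ is the product of an element of $S$ and an element that centralizes $S$. So a normal subgroup of $S$ is normal in $Q$, and $S$ is simple.

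Suppose that $S$ is nonabelian and $\mu(t)=1$. Each factor $\s^vt(v)$ is the inverse of the product of the others, and so it centralizes $\s^vS$. As $S$ has trivial center, $t=1$. Thus $\mu$ is an isomorphism and (iii) holds.

Suppose instead that $S$ has prime order $p$. Then $Q$ has exponent $p$, so $\#\Gamma(Q)$ is a power of $p$. Since $0<h(Q)\leq h(S^\Zd)=\log p$, we again have (iii).

Finally, choose for each $a\in S$ a preimage $\tilde a\in N_r(X)$ and set
$$f(t)=\prod_v\s^v\,\widetilde{t(v)},$$
with the factors in lexicographic order. By Lemma \ref{lemma:product} this is a block map, and it lifts $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Conditions (i) and (ii) are equivalent by Proposition \ref{prop:homoclinic}, and (iv) clearly implies (iii).

Assume (iii), and let $g$ be a block map from a full shift onto $X$. Fix a constant configuration $t_0$. The point $g(t_0)$ is fixed by the shifts, so $t\mapsto g(t)g(t_0)^{-1}$ is also a surjective block map. It sends the dense set of configurations that differ from $t_0$ at finitely many sites to finitely supported points. This gives (ii).

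We prove that (i) implies (iv) by induction on the integer $e^{h(X)}$. If it equals $1$, then $X$ is trivial. Otherwise, take $K$, $S$, $f$ and $\mu$ from Proposition \ref{prop:step}. By induction there are a set $A'$ with $e^{h(K)}$ elements and a surjective block map $g\colon (A')^\Zd\to K$ that carries the uniform measure to the Haar measure of $K$. Consider the block map
$$(S\times A')^\Zd\to X,\qquad (t,t')\mapsto f(t)\,g(t').$$
It is surjective because $\mu$ and $g$ are, and its alphabet has $e^{h(X/K)}e^{h(K)}=e^{h(X)}$ elements.

For a continuous function $\xi$ on $X$, define $\bar\xi$ on $X/K$ by $\bar\xi(xK)=\int_K\xi(xk)\,dk$. The surjective homomorphism $\mu$ preserves Haar measure, so
$$\iint \xi\big(f(t)g(t')\big)\,dt'\,dt=\int\bar\xi(\mu(t))\,dt=\int_{X/K}\bar\xi=\int_X\xi .$$
Hence the uniform measure is carried to the Haar measure of $X$.
\end{proof}

The factor problem for these group shifts now has a complete solution.

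\begin{cor}
Let $X$ and $Y$ be $\Zd$ group shifts, and assume that $Y$ has completely positive entropy. Then $Y$ is a topological factor of $X$ if and only if $h(X)\geq h(Y)$. In particular, entropy is a complete invariant of weak topological equivalence for group shifts of completely positive entropy.
\end{cor}
\begin{proof}
Factor maps do not increase entropy. Conversely, by \cite[Section 3]{BS}, $X$ factors topologically onto the full shift on $e^{h(X)}$ symbols. If $h(X)\geq h(Y)$, this full shift factors onto the one on $e^{h(Y)}$ symbols, and hence onto $Y$ by Theorem A.
\end{proof}

\section{Algebraic Bernoulli factors}\label{sec:algebraic}

In this section we show that the cover constructed above cannot, in general, be replaced by a homomorphism, and we prove Theorem B.

\begin{lemma}\label{lemma:central}
Let $X$ be a group shift of completely positive entropy. Then every normal subgroup shift $K$ of entropy zero is central.
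\end{lemma}
\begin{proof}
The commutator of $k\in K$ with a finitely supported point of $X$ is a finitely supported point of $K$. It is trivial by Lemma \ref{lemma:growth}. So $K$ centralizes $X^\circ=X$.
\end{proof}

\begin{lemma}\label{lemma:onesite}
Let $G$ be a finite group. A continuous surjective homomorphism $G^\Zd\to S_3$ depends on only one coordinate.
\end{lemma}
\begin{proof}
The images of the coordinate subgroups are pairwise commuting normal subgroups that generate $S_3$. One of them is not contained in $A_3$ and so equals $S_3$. The others are then central in $S_3$, hence trivial.
\end{proof}

\begin{ex}\label{ex:eighteen}
Let $e$ be the first basis vector of $\Zd$ and let
$$X=\big\{(x,y)\in (S_3\times S_3)^\Zd : \sgn y(v)=\sgn x(v)\,\sgn x(v+e)\text{ for all }v\big\}.$$
The configuration $x$ is arbitrary, and it leaves three independent choices for each $y(v)$. So $X$ is topologically conjugate to the full shift on $18$ symbols, and it has completely positive entropy by Theorem A. Each of the coordinate homomorphisms $x(v)$ and $y(v)$ maps $X$ onto $S_3$. In particular, $X$ has trivial center.
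\end{ex}

\begin{proof}[Proof of Theorem B]
(i) Take $K$ and $S$ from Proposition \ref{prop:step} and put $Q=X/K$. If $S$ is nonabelian, then $Q\simeq S^\Zd$. Assume that $S$ has order $p$. Then $Q|_{\{0\}}$ is a nontrivial elementary abelian $p$-group. Applying a surjection $Q|_{\{0\}}\to S$ at every site gives a homomorphism $Q\to S^\Zd$ with image $D\neq1$. As $D$ is an algebraic factor of $X$, its entropy is positive, and so $h(D)=\log p$ by Lemma \ref{lemma:growth}. Then $S^\Zd/D$ has entropy zero, and $D=S^\Zd$ by Proposition \ref{prop:homoclinic}.

(ii) Let $X$ be as in Example \ref{ex:eighteen}, and suppose that $G^\Zd\to X$ is an algebraic factor map. By Lemma \ref{lemma:onesite}, the pullback of $x(0)$ to $G^\Zd$ depends only on the coordinate at some $v$. By equivariance, the pullback of $x(e)$ depends only on the coordinate at $v+e$. So the pullback of $\sgn y(0)=\sgn x(0)\,\sgn x(e)$ is nontrivial on both of these coordinate subgroups. This contradicts Lemma \ref{lemma:onesite} for $y(0)$.

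Now suppose that $X\to G^\Zd$ is an algebraic factor map with $h(X)=\log\#G$. Its kernel has entropy zero. By Lemma \ref{lemma:central} the kernel is central, hence trivial. Then the inverse map is an algebraic factor map onto $X$, which we have just excluded.
\end{proof}

Positive entropy alone is not enough for (i), as the next example shows.

\begin{ex}
Let $X$ be as in Example \ref{ex:sign} and let $X\to G^\Zd$ be an algebraic factor map. The quotient of $G^\Zd$ by the image of $X^\circ$ has entropy zero, so $X^\circ=A_3^\Zd$ maps onto $G^\Zd$. In particular, $G$ is abelian. But $L\neq1$, so at every site some point of $X$ takes an odd value. Hence $X^\circ$ lies in the closure of the commutator subgroup of $X$, and $G=1$.
\end{ex}

\section{Group shifts without abelian models}\label{sec:simplicial}

In this section we prove Theorem C. Our example consists of the maps from a triangulation of $\R^d$ to a finite simplicial group. We use basic facts about simplicial sets from \cite{May}. In particular, a simplicial group is a Kan complex. So extension and homotopy problems for maps into it can be solved simplicially whenever they can be solved after geometric realization.

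\subsection{Group shifts from simplicial groups}

Let $T$ be the simplicial set whose $n$-simplices are the sequences $v_0\leq\dots\leq v_n$ in $\Zd$, increasing in every coordinate, with $v_n-v_0\in\{0,1\}^d$. Its realization is the standard $\Zd$-invariant triangulation of $\R^d$, which subdivides the unit cubes.

A simplicial group $G$ is called \emph{finite} if every $G_n$ is finite. In this case let $X(G)$ be the group of simplicial maps $T\to G$. It becomes a group shift when we record at $v\in\Zd$ the values on the nondegenerate simplices with initial vertex $v$.

\begin{lemma}\label{lemma:connected}
If $G$ is connected, then $X(G)$ has completely positive entropy.
\end{lemma}
\begin{proof}
Let $x\in X(G)$ and $n\geq1$. Consider the map that agrees with $x$ on $\{|\xi|\leq n\}$ and with $1$ on $\{|\xi|\geq n+1\}$. It is homotopic to the constant map $1$, because the cube is contractible and $G$ is connected. So it extends to $T$. Hence the finitely supported points are dense, and Proposition \ref{prop:homoclinic} applies.
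\end{proof}

Two points of $X(G)$ \emph{differ by a move at $w\in\Zd$} if they agree on all simplices that do not have $w$ as a vertex.

\begin{lemma}\label{lemma:moves}
Let $L\subseteq T$ be a subcomplex such that the set $V$ of vertices of the simplices outside $L$ is finite. If $x,x'\in X(G)$ are homotopic relative to $L$, then they are joined in $X(G)$ by finitely many moves at points of $V$.
\end{lemma}
\begin{proof}
Let $H\colon T\times\Delta^1\to G$ be a simplicial homotopy from $x$ to $x'$ relative to $L$. A monotone function $\varepsilon\colon\Zd\to\{0,1\}$ defines a simplicial map $T\to\Delta^1$, and hence a point $x_\varepsilon=H\circ(\operatorname{id},\varepsilon)$ of $X(G)$. This point depends only on $\varepsilon|_V$.

Write $V=\{w_1\prec\dots\prec w_m\}$. Let $\varepsilon_j$ be the indicator function of $\{v: v\succeq w_j\}$, and let $\varepsilon_{m+1}=0$. These functions are monotone, since $\prec$ refines the coordinatewise order. We have $x_{\varepsilon_1}=x'$ and $x_{\varepsilon_{m+1}}=x$. The points $x_{\varepsilon_j}$ and $x_{\varepsilon_{j+1}}$ differ by a move at $w_j$.
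\end{proof}

\begin{lemma}\label{lemma:existence}
There is a connected finite simplicial group $G$ such that
\begin{enumerate}
\item[(a)] $\pi_1(G)=\Z/2$ and $\pi_i(G)=0$ for $i\geq3$,
\item[(b)] every continuous map from $\RP^3$ to the realization of $G$ is trivial on $\pi_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the homotopy fiber of the Pontryagin square $K(\Z/2,2)\to K(\Z/4,4)$. Its only nontrivial homotopy groups are $\pi_2=\Z/2$ and $\pi_3=\Z/4$. By a theorem of G.~Ellis \cite{Ell}, a connected CW complex with finitely many nontrivial homotopy groups, all finite, is homotopy equivalent to the classifying space of a finite simplicial group. So there is a finite simplicial group $G$ with the homotopy type of the loop space $\Omega Z$. It is connected and satisfies (a).

The cohomology suspension of the Pontryagin square is the Postnikov square \cite{BT}. So $\Omega Z$ is the homotopy fiber of the operation
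$$H^1(-;\Z/2)\to H^3(-;\Z/4),\qquad a\mapsto[\tilde a\cup\delta\tilde a],$$
where $\tilde a$ is an integral cochain whose reduction represents $a$. Let $a$ be the nonzero class of $\RP^3$. Then $\delta\tilde a=2b$, where the reduction of $b$ represents $\operatorname{Sq}^1a=a^2$. Since $a^3\neq0$, the cochain $\tilde a\cup b$ takes an odd value on the integral fundamental cycle of $\RP^3$. So $\tilde a\cup\delta\tilde a$ takes the value $2$ modulo $4$, and $a$ does not lift to $\Omega Z$. This proves (b).
\end{proof}

\subsection{The obstruction}

We now show that an abelian group structure on $X(G)$ produces a map of the kind excluded by (b).

\begin{prop}\label{prop:obstruction}
Let $d\geq5$ and let $G$ be a connected finite simplicial group with $\pi_1(G)=\Z/2$ and $\pi_d(G)=0$. If $X(G)$ is topologically conjugate to an abelian group shift, then some continuous map from $\RP^3$ to the realization of $G$ is nontrivial on $\pi_1$.
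\end{prop}
\begin{proof}
Put $X=X(G)$, and let $\theta\colon Y\to X$ be a topological conjugacy, where $Y$ is an abelian group shift written additively. After multiplying $\theta$ by the inverse of the fixed point $\theta(0)$, we may assume $\theta(0)=1$. By Lemma \ref{lemma:connected}, the finitely supported points are dense in $X$, and hence in $Y$.

Choose $r$ larger than the range of $\theta^{-1}$ and so large that $Y=Y^{(r)}$ (Proposition \ref{prop:homoclinic}). Let $B=N_r(Y)^\Zd$. By Lemma \ref{lemma:product},
$$\pi\colon B\to Y,\qquad b\mapsto\sum_v\s^vb(v)$$
is a surjective homomorphism. Put $K=\ker\pi$ and $\varphi=\theta\circ\pi$. By the choice of $r$:
\begin{equation}\label{eq:move}
\text{if $x,x'$ differ by a move at $w$, then }\theta^{-1}(x)-\theta^{-1}(x')\in\s^wN_r(Y).
\end{equation}
Fix an integer $c$ such that, for every simplex and each of its vertices $v$, the value of $\varphi(b)$ on the simplex depends only on $b|_{v+C_c}$. Finally, let $\alpha\colon G_1\to\Z/2$ be a normalized $1$-cocycle that represents the nonzero class in $H^1(G;\Z/2)$.

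\medskip
\noindent\emph{Step 1. There are a block map $U\colon B\to(\Z/2)^\Zd$ of range $c$ and a nonzero continuous homomorphism $\chi\colon K\to\Z/2$ such that $U(0)=0$ and}
\begin{equation}\label{eq:U}
\delta U(b)=\varphi(b)^*\alpha,\qquad U(b+k)=U(b)+\chi(k)\qquad(b\in B,\ k\in K).
\end{equation}

The construction of $U$ is the usual proof that cocycles over a full shift are trivial (cf.\ \cite{Sch2}). Let $b$ be finitely supported. Then $\varphi(b)^*\alpha$ is a finitely supported $1$-cocycle on $T$. Since $T$ is contractible and complements of cubes are connected, it is the coboundary of a unique finitely supported function $U(b)$.

Suppose that $b$ and $b'$ differ only at $w$. The two cocycles then agree on each edge with a vertex outside $w+C_c$. So $U(b)-U(b')$ is constant outside $w+C_c$, and the constant is $0$. Therefore $U(b)(v)$ depends only on $b|_{v+C_c}$, and $U$ extends to a block map on $B$ that satisfies the first identity.

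For $k\in K$, the function $U(b+k)-U(b)$ has coboundary zero and so is constant. To evaluate it at $0$, we may replace $b$ with a finitely supported point. Evaluating it far away then shows that the constant does not depend on $b$. Call it $\chi(k)$. Then $\chi$ is a homomorphism, and it is continuous because $\chi(k)=U(k)(0)$.

Choose $g\in G_1$ with both faces equal to $1$ that represents the generator of $\pi_1(G)$. Project $T$ onto the first axis and send every nondegenerate edge of the axis to $g$. This defines a fixed point $x\in X$ with $x^*\alpha=1$ on the edge from $0$ to the first basis vector $e$. Write $x=\varphi(b)$. Then $k=\s^{-e}b-b$ lies in $K$, and
$$\chi(k)=U(\s^{-e}b)(0)-U(b)(0)=U(b)(e)-U(b)(0)=1.$$

\medskip
\noindent\emph{Step 2. The kernel of $\chi$ is $K^\circ$.}

Evaluating $U(k)$ far away shows that $\chi$ vanishes on the finitely supported points of $K$, and so on $K^\circ$. Conversely, let $\chi(k)=0$ and $n>c$. Let $b\in B$ agree with $k$ on $C_n$ and vanish elsewhere. Consider the subcomplex
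$$L=\{|\xi|\leq n-c\}\cup\{|\xi|\geq n+c+1\}.$$
By the choice of $c$, we have $\varphi(b)=1$ on $L$ and $U(b)=0$ at the vertices of $L$.

The closure of the complement of $L$ is a shell $S^{d-1}\times[0,1]$. So $\varphi(b)$ defines a map from $S^{d-1}$ to the loop space of $G$. By (\ref{eq:U}), the sum of $\varphi(b)^*\alpha$ along an edge path that crosses the shell is zero. Since $\alpha$ detects $\pi_1(G)$, the map lands in the identity component of the loop space. As $\pi_d(G)=0$, it is homotopic to the constant map at the trivial loop. Thus $\varphi(b)$ is homotopic to $1$ relative to $L$.

By Lemma \ref{lemma:moves} and (\ref{eq:move}), we have $\pi(b)=\pi(b')$ for some $b'\in B$ supported in the shell. Then $b-b'$ is a finitely supported point of $K$ that agrees with $k$ on $C_{n-c-1}$. Since $n$ was arbitrary, $k\in K^\circ$.

\medskip
\noindent\emph{Step 3. There are maps $\Psi\colon\{0,1\}^\Zd\to X$ and $W\colon\{0,1\}^\Zd\to(\Z/2)^\Zd$ such that}
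\begin{equation}\label{eq:flip}
\Psi(1-u)=\Psi(u),\qquad W(1-u)=W(u)+1,\qquad\delta W(u)=\Psi(u)^*\alpha .
\end{equation}
\emph{Moreover, there is an $R$ such that $W(u)(v)$ and the values of $\Psi(u)$ on the simplices with vertex $v$ depend only on $u|_{v+C_R}$.}

These maps need not be equivariant. Choose $k\in K$ with $\chi(k)=1$. By Step 2, $2k\in K^\circ$. By Proposition \ref{prop:homoclinic} and Lemma \ref{lemma:product}, applied to $K$, there is an $s$ such that $2k=\sum_vk_v$, where $k_v\in K$ is supported in $v+C_s$. For $u\in\{0,1\}^\Zd$, regarded as an integer valued function, define $\Phi(u)\in B$ by
$$\Phi(u)(p)=u(p)\,k(p)+\sum_v u(v)\big(1-u(p)\big)\,k_v(p)\qquad(p\in\Zd).$$
This depends only on $u|_{p+C_s}$. Using $2k=\sum_vk_v$, we compute
\begin{align*}
\Phi(1-u)(p)-\Phi(u)(p)&=\big(1-2u(p)\big)k(p)+\sum_v\big(u(p)-u(v)\big)k_v(p)\\
&=k(p)-\sum_vu(v)\,k_v(p).
\end{align*}
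So $\Phi(1-u)-\Phi(u)$ lies in the coset $k+K^\circ$, on which $\chi=1$. By (\ref{eq:U}), the maps $\Psi=\varphi\circ\Phi$ and $W=U\circ\Phi$ have the required properties, with $R=c+s$.

\medskip
\noindent\emph{Step 4. Construction of the map from $\RP^3$.}

The space $\RP^3\simeq\operatorname{SO}(3)$ of orthonormal pairs in $\R^3$ is a proper submanifold of a $5$-sphere. So it embeds smoothly in $\R^5\subseteq\R^d$. After a dilation, its image $M$ has a tubular neighborhood $N$ that contains all points at distance at most $R+2$ from $M$. Let $\widetilde N\to N$ be the connected double cover, and choose a lift of each lattice point of $N$.

Let $T_M$ be the subcomplex generated by the simplices of $T$ that meet $M$. For a vertex $v$ of $T_M$, the solid cube $Q_v=\{\xi:|\xi-v|\leq R+1\}$ lies in $N$, and $\widetilde N$ has two sheets over it. A sheet determines a function $u$ on $Q_v\cap\Zd$: put $u(p)=0$ if the chosen lift of $p$ lies on the sheet, and $u(p)=1$ otherwise. The other sheet gives $1-u$. Extend $u$ arbitrarily to $\Zd$.

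For a simplex $\tau$ of $T_M$ with vertex $v$, put $f(\tau)=\Psi(u)(\tau)$. By Step 3, this depends neither on the extension nor on the sheet. It does not depend on $v$ either. Indeed, for another vertex $v'$ of $\tau$, the set $v'+C_R$ lies in the convex set $Q_v\cap Q_{v'}$, and there the sheets over the two cubes match up. So, on the simplices with a given vertex and their faces, $f$ agrees with a single point $\Psi(u)$ of $X$. Hence $f\colon T_M\to G$ is a simplicial map.

For a lift $\tilde v$ of a vertex $v$ of $T_M$, put $\widetilde W(\tilde v)=W(u)(v)$, where $u$ is determined by the sheet through $\tilde v$. By (\ref{eq:flip}), the coboundary of $\widetilde W$ is the pullback of $f^*\alpha$ to the double cover, and $\widetilde W$ takes different values at the two lifts of each vertex. So the sum of $f^*\alpha$ along a closed edge path is $1$ exactly when the path does not lift to a closed path. In other words, $f^*\alpha$ represents the class of the double cover. This class is nonzero on $M$, so the restriction of $f$ to $M$ is nontrivial on $\pi_1$.
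\end{proof}

\begin{proof}[Proof of Theorem C]
Let $G$ be as in Lemma \ref{lemma:existence} and put $X=X(G)$. It has completely positive entropy by Lemma \ref{lemma:connected}. For a finite group $F$, possibly trivial, let $EF$ be the contractible simplicial group with $(EF)_n=F^{n+1}$. A simplicial map $T\to EF$ is the same as a function from the vertices of $T$ to $F$. Hence $X\times F^\Zd=X(G\times EF)$. The simplicial group $G\times EF$ is homotopy equivalent to $G$, so it also satisfies (a) and (b). By Proposition \ref{prop:obstruction}, $X\times F^\Zd$ is not topologically conjugate to an abelian group shift.
\end{proof}

\end{document}
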